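# A short proof of the strong Franchetta theorem for linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woolf proved that if the non-integral members of a basepoint-free linear system on a smooth complex projective variety $X$ have codimension at least two, then every rational section of the relative Picard scheme comes from a line bundle on $X$. We prove this by applying one elementary descent lemma twice to a single pencil. Unless the system is itself a pencil, the proof needs no Brauer groups. It also allows a hyperplane of arbitrary non-integral members.

## 1. Statement and previous work

Let $X$ be a smooth connected projective variety over $\mathbb C$. Let $|D|\cong\mathbb P^n$ be a basepoint-free linear system on $X$, not necessarily complete, and let $\mathcal D\subset X\times|D|$ be the universal divisor. We assume $n\ge1$, since otherwise $D=0$. The relative Picard scheme is taken over the open set of smooth members. Every line bundle on $X$ defines a section of it by restriction.

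**Theorem.** *Suppose that, outside some hyperplane $H\subset|D|$, the reducible or non-reduced members form a set of codimension at least two. Then every rational section of the relative Picard scheme of $\mathcal D\to|D|$ comes from a line bundle on $X$.*

Woolf's theorem [W1, Theorem 1] assumes codimension at least two on all of $|D|$. It follows by taking any $H$.

### Previous work

The only proofs of the full theorem that I know are Woolf's original one [W1] and its revision [W2]. Both have three stages.

1. The value of the section at a general member is shown to come from $X$. This uses extension of rational sections, Tsen's theorem, torsion of Brauer groups, and the Picard group of a blow-up.
2. The resulting line bundles are placed in one component of the Picard scheme of $X$. This uses properness, the theorem of the base, and the uncountability of $\mathbb C$.
3. The line bundles are made independent of the member. This uses a Hilbert scheme argument for the rigidity of subgroups of $\operatorname{Pic}^0(X)$, and the constancy of rational maps from $\mathbb P^n$ to an abelian variety.

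At the end of [W2, §4], Woolf also allows one non-integral member in a general pencil, that is, a hyperplane of non-integral members. He requires this member to be reduced, and smooth along the base locus of the pencil.

Kollár and Saccà [KS, Proposition 9] determine the degree-zero sections when $X$ is a surface with $h^1(\mathcal O_X)=0$ and the members are irreducible and nodal in codimension one. They use the Shioda–Tate isomorphism and monodromy.

The obstruction to representing a section by a line bundle lies in the Brauer group of the locus of smooth members. Hartlieb and Pi [HP] show that this group can be nonzero, for example for plane curves of even degree at least four.

### What is new

We work with one pencil defined over a function field, chosen so that its generic member is the generic member of $|D|$. Galois descent then produces a single line bundle on $X$ directly. Stages 2 and 3 disappear, and none of the tools listed in stage 1 is needed, apart from Tsen's theorem when $n=1$. The same proof removes Woolf's two extra conditions in the hyperplane case.

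The ingredients are classical. Rigidifying a line bundle at a point is Grothendieck's device (see [K, §2]). Passing from $F[t]$ to $\overline F[t]$ is modelled on the computation of the Brauer group of the affine line [AG, §7]. The divisor computations in Steps 1 and 2 below have counterparts in [W1], and base points of a pencil are commonly used as sections, as in [KS]. No result of [W1], [W2] or [KS] is assumed.

## 2. The descent lemma

The following lemma is standard, and we include its proof. Alternative (b) is used only when $n=1$.

**Lemma.** *Let $k'/k$ be a Galois extension with group $G$, and let $Z$ be a $k$-variety with $\mathcal O(Z_{k'})^\times=k'^\times$. Assume that*

*(a) $Z$ has a $k$-point, or (b) $\operatorname{Br}(k)=0$.*

*Then pullback $\operatorname{Pic}(Z)\to\operatorname{Pic}(Z_{k'})^G$ is bijective.*

*Proof.* A line bundle on $Z_{k'}$ is defined over a finite Galois subextension. After enlarging that subextension, so are any given isomorphisms with its finitely many conjugates, or a given trivialization. We may therefore assume that $G$ is finite.

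Suppose that $N\in\operatorname{Pic}(Z)$ and that $u$ is a nowhere vanishing section of $N_{k'}$. Then $g\mapsto g(u)/u$ is a cocycle with values in $k'^\times$. By Hilbert's Theorem 90, a nonzero multiple of $u$ is invariant, and it trivializes $N$. This proves injectivity.

Now let $M$ be a line bundle on $Z_{k'}$ whose class is invariant, viewed as a sheaf of $\mathcal O_Z\otimes_k k'$-modules on $Z$. For each $g\in G$, it has a $g$-semilinear automorphism $\varphi_g$, unique up to a factor in $k'^\times$. We normalize these so that $\varphi_g\varphi_h=\varphi_{gh}$.

- In case (a), choose a basis vector $e$ of the fibre of $M$ at the $k$-point, and require $\varphi_g(e)=e$. This determines $\varphi_g$ uniquely, so $\varphi_g\varphi_h=\varphi_{gh}$.
- In case (b), the scalars $\varphi_g\varphi_h\varphi_{gh}^{-1}$ form a 2-cocycle. Since $H^2(G,k'^\times)\subset\operatorname{Br}(k)=0$, rescaling the $\varphi_g$ makes them all equal to $1$.

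Thus $G$ acts semilinearly on $M$. Galois descent for vector spaces, applied on affine open sets, gives $M=M^G\otimes_k k'$. So $M^G$ is a line bundle on $Z$ that pulls back to $M$. ∎

## 3. Proof of the theorem

Put $L=\mathcal O_X(D)$. Choose a basis $s_0,\dots,s_n$ of the space of sections defining $|D|$, such that $s_1,\dots,s_n$ span $H$. The members in $\mathbb A^n=|D|\setminus H$ are given by $s_0+t_1s_1+\dots+t_ns_n=0$. Set

$$
F=\mathbb C(t_1,\dots,t_{n-1}),\qquad t=t_n,\qquad s=s_0+t_1s_1+\dots+t_{n-1}s_{n-1}.
$$

Our pencil is

$$
W=\{s+ts_n=0\}\subset X_F\times_F\mathbb A^1_F .
$$

It is the generic fibre of $\mathcal D|_{\mathbb A^n}\to\mathbb A^n\to\mathbb A^{n-1}$, where the last map forgets $t$. The generic fibre $Y$ of $W\to\mathbb A^1_F$ is the generic member of $|D|$, defined over $K=F(t)$. Write

$$
\overline W=W_{\overline F},\qquad K'=\overline F(t)\subset\overline K,\qquad G=\operatorname{Gal}(\overline F/F)=\operatorname{Gal}(K'/K).
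$$

The points of the scheme $\mathbb A^n$ whose fibres are not geometrically integral form a constructible set [EGA, 9.7.7]. By hypothesis, its closure has codimension at least two. Every point of $\mathbb A^1_F$ has codimension at most one in $\mathbb A^n$. Hence

$$
\text{all fibres of } W\to\mathbb A^1_F \text{ are geometrically integral.}\tag{$*$}
$$

A rational section of the relative Picard scheme is a $K$-point of the Picard scheme of $Y$. Equivalently, it is a Galois-invariant $\overline K$-point, that is, a Galois-invariant class in $\operatorname{Pic}(Y_{\overline K})$ [K, §§2, 4]. So we must show that the composite of the pullback maps

$$
\operatorname{Pic}(X)\xrightarrow{\ 1\ }\operatorname{Pic}(W)\xrightarrow{\ 3\ }\operatorname{Pic}(\overline W)^G\xrightarrow{\ 2\ }\operatorname{Pic}(Y_{K'})^G\xrightarrow{\ 4\ }\operatorname{Pic}(Y_{\overline K})^{\operatorname{Gal}(\overline K/K)}
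$$

is surjective. The arrows are numbered in the order in which we treat them.

**Step 1: arrow 1 is surjective.** Since $|D|$ is basepoint-free, $\mathcal D\to X$ is the bundle of lines in the kernel of the surjection $\mathcal O_X^{n+1}\to L$. So $\mathcal D$ is smooth and integral, and $\operatorname{Pic}(\mathcal D)$ is generated by $\operatorname{Pic}(X)$ and the pullback of $\mathcal O_{|D|}(1)$. The latter is trivial on $W$. As $W$ is a localization of $\mathcal D$, every divisor on $W$ extends to $\mathcal D$ by taking closures.

**Step 2: arrow 2 is bijective.** Being a localization of $\mathcal D$, the scheme $W$ is regular and integral. It is therefore smooth over $F$, which has characteristic zero, and flat over $\mathbb A^1_F$. So $\overline W$ is smooth. It is also integral, because it is flat over $\mathbb A^1_{\overline F}$ with integral generic fibre $Y_{K'}$.

The restriction $\operatorname{Pic}(\overline W)\to\operatorname{Pic}(Y_{K'})$ is surjective, again by taking closures. Its kernel is generated by the prime divisors contained in closed fibres. By $(*)$, each such divisor is an entire fibre $\operatorname{div}(t-a)$ with $a\in\overline F$, so it is principal. Thus the restriction is an isomorphism. It is $G$-equivariant, so it is an isomorphism on invariants.

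**Step 3: arrow 3 is bijective.** A unit on $\overline W$ restricts to a regular function on the projective, geometrically integral variety $Y_{K'}$, so it lies in $K'=\overline F(t)$. It has no zero or pole on $\mathbb A^1_{\overline F}$, so it lies in $\overline F^\times$.

Choose $x\in X(\mathbb C)$ with $s_n(x)\ne0$. Then $\bigl(x,\,-s(x)/s_n(x)\bigr)$ is an $F$-point of $W$. Lemma (a) now applies to $W$ and $\overline F/F$.

**Step 4: arrow 4 is bijective.** It suffices to show that the Lemma applies to $Y_{K'}$ and $\overline K/K'$. Indeed, it then gives

$$
\operatorname{Pic}(Y_{K'})\cong\operatorname{Pic}(Y_{\overline K})^{\operatorname{Gal}(\overline K/K')},
$$

and we take $G$-invariants. The condition on units holds because $Y_{\overline K}$ is projective and integral.

If $n\ge2$, we claim that the pencil has a base point. The divisor $C=\{s=0\}\subset X_{\overline F}$ is the fibre over $t=0$, so it is integral by $(*)$. If $s_n$ had no zero on $C$, then $L|_C$ would be trivial. The sequence

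$$
0\to\mathcal O_{X_{\overline F}}\xrightarrow{\ s\ }L_{\overline F}\to L|_C\to0
$$

would then give $n+1\le h^0(L)\le2$, a contradiction. So $s$ and $s_n$ have a common zero in $X(\overline F)$. This zero satisfies $s+ts_n=0$, so it is a $K'$-point of $Y$, and (a) holds.

If $n=1$, then (b) holds by Tsen's theorem: the function field of a curve over an algebraically closed field has trivial Brauer group [GS, §6.2].

All four arrows are surjective, which proves the theorem. ∎

## 4. Remarks

**Other ground fields.** The proof uses only two facts about the ground field: it has characteristic zero, and the point $x$ in Step 3 exists. So the theorem holds over any field $k$ of characteristic zero, with "integral" read as "geometrically integral", provided some $x\in X(k)$ does not lie on every member of $H$. One chooses the basis so that $s_n(x)\ne0$. Under Woolf's original hypothesis $H$ can be chosen freely, so $X(k)\neq\emptyset$ suffices.

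**Where the codimension hypothesis enters.** Its essential use is the injectivity in Step 2, which ensures that an invariant class on $Y_{K'}$ has an invariant extension to $\overline W$. For plane conics, Woolf's first counterexample, some fibres of $\overline W$ split into two lines, and Step 2 is the step that fails.

**The case $n=1$.** Some form of Tsen's theorem is unavoidable here. Let $X\to\mathbb P^1$ be a Severi–Brauer scheme, and let $|D|$ be the pencil of fibres. The theorem, applied to the fibrewise class $\mathcal O(1)$, gives a line bundle on $X$ of degree one on the fibres. Thus this case contains the statement $\operatorname{Br}(\mathbb P^1_{\mathbb C})=0$.

## References

[AG] M. Auslander and O. Goldman, *The Brauer group of a commutative ring*, Trans. Amer. Math. Soc. **97** (1960), 367–409.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, troisième partie*, Publ. Math. IHÉS **28** (1966).

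[GS] P. Gille and T. Szamuely, *Central Simple Algebras and Galois Cohomology*, Cambridge University Press, 2006.

[HP] M. Hartlieb and W. Pi, *Brauer groups of smooth loci in linear systems and torsors over Jacobians of plane curves*, arXiv:2606.11842.

[K] S. Kleiman, *The Picard scheme*, in *Fundamental Algebraic Geometry*, Amer. Math. Soc., 2005. Section numbers refer to arXiv:math/0504020.

[KS] J. Kollár and G. Saccà, *Sections of Jacobian fibrations over lines*, arXiv:2508.09819.

[W1] M. Woolf, *Strong Franchetta Conjecture for Linear Systems*, arXiv:1402.2128.

[W2] M. Woolf, *Mordell–Weil Groups of Linear Systems and the Hitchin Fibration*, arXiv:1706.09515.
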